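# A short self-contained proof of Blanchet–Murthy duality

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove the strong duality theorem of Blanchet and Murthy for worst-case expectations over an optimal transport ball. The proof covers arbitrary Polish spaces, lower semicontinuous costs and unbounded upper semicontinuous objectives. It gives dual attainment, universal measurability of the dual optimizer, and complementary slackness. Its only tools are Cantor's intersection theorem, monotone convergence and elementary facts about measures. No duality, minimax, measurable projection or measurable selection theorem is quoted, and no compactness is used.

## 1. The theorem

Let $S$ be a Polish space, $\mu$ a Borel probability measure on $S$, and $\delta>0$. Assume:

- **(A1)** $c:S\times S\to[0,\infty)$ is lower semicontinuous and $c(x,x)=0$ for all $x$.
- **(A2)** $f:S\to\mathbb R$ is upper semicontinuous and $\mu$-integrable.

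Blanchet and Murthy also assume that $c>0$ off the diagonal, which we do not need.

**The primal problem.** A *plan* is a Borel probability measure $\pi$ on $S\times S$ with first marginal $\mu$. Write
$$
C(\pi)=\int c\,d\pi,\qquad I(\pi)=\int f(y)\,d\pi(x,y).
$$
Let $\mathcal P$ be the convex set of plans with $C(\pi)<\infty$ and $\int f^-(y)\,d\pi<\infty$, and put
$$
I=\sup\{I(\pi):\pi\in\mathcal P,\ C(\pi)\le\delta\}.
$$
The restriction on $f^-$ is the convention of [1, §2.2] for avoiding $\infty-\infty$; see also §4.1 below. The plan concentrated on the diagonal belongs to $\mathcal P$ and has cost $0$, so $I>-\infty$.

**The dual problem.** Let $\Lambda$ be the set of pairs $(\lambda,\phi)$ such that $\lambda\ge0$, the function $\phi:S\to[-\infty,\infty]$ is universally measurable, and
$$
\phi(x)+\lambda c(x,y)\ge f(y)\qquad\text{for all }x,y\in S.
$$
Here *universally measurable* means measurable for the completion of every Borel probability measure. Taking $y=x$ gives $\phi\ge f$, so we may define
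$$
J(\lambda,\phi)=\lambda\delta+\int\phi\,d\mu\in(-\infty,\infty],
\qquad J=\inf_{(\lambda,\phi)\in\Lambda}J(\lambda,\phi).
$$
Finally, for $\lambda\ge 0$ put
$$
g_\lambda(x,y)=f(y)-\lambda c(x,y),\qquad \phi_\lambda(x)=\sup_{y\in S}g_\lambda(x,y).
$$

**Theorem** (Blanchet–Murthy [1, Theorem 1]). *Assume (A1) and (A2).*

**(a)** *$I=J$.*

**(b)** *Every $\phi_\lambda$ is universally measurable, and $J=J(\lambda^*,\phi_{\lambda^*})$ for some $\lambda^*\ge0$.*

**(c)** *Let $\pi$ be a plan with $C(\pi)\le\delta$, and let $\lambda\ge0$. If*
$$
g_\lambda(x,y)=\phi_\lambda(x)\quad\pi\text{-a.s.}
\qquad\text{and}\qquad
\lambda\,(C(\pi)-\delta)=0,
\tag{CS}
$$
*then $I(\pi)=J(\lambda,\phi_\lambda)$, so that $\pi$ and $(\lambda,\phi_\lambda)$ are optimal. Conversely, if $I(\pi)=J(\lambda,\phi_\lambda)<\infty$, then (CS) holds.*

The value $+\infty$ is allowed everywhere except in the converse in (c). That finiteness condition is not written in [1], but the converse is false without it (§4.1).

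## 2. Previous proofs and what is new

**Previous proofs.** Blanchet and Murthy [1] first treat compact $S$ and continuous $c$, using Fenchel duality and the Riesz representation theorem. They reach lower semicontinuous $c$ by Prokhorov's theorem. They then remove compactness by an exhaustion argument, Sion's minimax theorem and Jankov–von Neumann selection. Independently, Gao and Kleywegt [2] gave a constructive proof for $c=d^p$, which also uses measurable selection.

The simplest proof known to me is that of Zhang, Yang and Gao [3]. It is the proof presented in the survey [4, Theorem 4.18]. Recent work of Chen and Roth [5] keeps its division into a convex duality step and an interchange step. For the theorem above, the proof in [3] has three layers.

1. The worst-case value is shown to be concave in the radius, and the Legendre transform is applied twice. Auxiliary lemmas handle attainment and the endpoint $\lambda=0$. This gives duality, conditional on an *interchangeability principle* for suprema and integrals [3, Lemma 1 and Theorem 1].
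2. That principle is derived from a projection property and a selection property [3, Proposition 1].
3. For Polish spaces, these two properties are obtained by quoting the measurable projection and measurable selection theorems [3, Example 2].

**What is new.** The contribution is a proof of the whole theorem, in §3, that needs neither the second layer nor the theorems quoted in the third. The simplification comes from working with the countably many sets
$$
\{(x,y): f(y)\ge a,\ c(x,y)\le b\},\qquad a,b\text{ rational},
$$
instead of with near-maximizers of $g_\lambda$. This has three benefits.

- The sets are *closed*, so points can be chosen in them by a direct nested-set argument.
- They *do not involve $\lambda$ or $\phi_\lambda$*. One sequence of Borel maps therefore serves for all $\lambda\ge0$, including $\lambda=0$. Measurability of $\phi_\lambda$ follows from the construction and is not needed beforehand.
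- They have *bounded cost and reward bounded below*, so the resulting plans lie in $\mathcal P$ without any truncation.

In addition, the optimal multiplier is given by an explicit formula, so no conjugate functions or attainment argument are needed.

**Credit for the ingredients.** The plan of finding a scalar multiplier and then optimizing pointwise is that of [3]. Their conditional theorem also applies to abstract measurable spaces, which I do not treat. Step 2 below is the familiar slope comparison from the proof of the Hahn–Banach theorem.

The statement of the Lemma below is classical. Its proof uses the measurable-hull argument for the Souslin operation, associated with Lusin, Sierpiński and Szpilrajn-Marczewski (see [6, §29]). It also uses the least-branch rule of Jankov and von Neumann (see [6, §18]). For a closed set, the two can be carried out together in a few lines. In §4.3 we show that some argument of this kind is unavoidable.

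## 3. The proof

Let $p(x,y)=x$.

**Lemma.** *Let $F\subseteq S\times S$ be closed. There are a Borel map $T:S\to S$ and a $\mu$-null Borel set $N$ such that $(x,T(x))\in F$ for all $x\in p(F)\setminus N$. Moreover, $T(x)=x$ whenever $(x,T(x))\notin F$.*

*Proof.* Fix a complete metric on $S$, give $S\times S$ the maximum metric, and let $(z_i)$ be dense in $S\times S$. For finite strings $s$ of positive integers, define closed sets by
$$
F_\varnothing=F,\qquad F_{si}=F_s\cap\overline B(z_i,2^{-|s|}),
$$
where $|s|$ is the length of $s$. Then $F_s=\bigcup_iF_{si}$.

Among the Borel sets $H$ with
$$
p(F_s)\subseteq H\subseteq\overline{p(F_s)},
$$
choose one of least measure and call it $H_s$. It exists because we can intersect a minimizing sequence. The set $H_s\cap\bigcup_iH_{si}$ is also a candidate, so $H_s\setminus\bigcup_iH_{si}$ is null. Let $N$ be the union of these countably many null sets, and put $D=H_\varnothing\setminus N$. Then $D\supseteq p(F)\setminus N$.

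For $x\in D$, put $s_0=\varnothing$ and $s_{n+1}=s_ni$, where $i$ is least with $x\in H_{s_ni}$. Such an $i$ exists because $x\in H_{s_n}\setminus N$. Since $x\in\overline{p(F_{s_n})}$, the closed sets $F_{s_n}$ are nonempty. They decrease and their diameters tend to $0$, so they have exactly one common point $(x',T(x))\in F$. Both $x$ and $x'$ lie in all the sets $\overline{p(F_{s_n})}$, whose diameters also tend to $0$. Hence $x'=x$.

To see that $T$ is Borel, fix a point $(x_s,y_s)$ in each nonempty $F_s$. Each set $\{x\in D:s_n(x)=s\}$ is Borel, and $T(x)=\lim_n y_{s_n(x)}$ on $D$. Finally, put $T(x)=x$ off $D$. ∎

### Step 1. Countably many maps suffice

Enumerate the pairs $(a_k,b_k)$, $k\ge1$, of rationals with $b_k\ge0$. By semicontinuity, the sets
$$
E_k=\{(x,y):f(y)\ge a_k,\ c(x,y)\le b_k\}
$$
are closed. Apply the Lemma to each $E_k$ to get a map $T_k$, and let $N$ be the union of the resulting null sets. Put $T_0(x)=x$. For all $x$ and all $k\ge1$,
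$$
c(x,T_k(x))\le b_k,\qquad f(T_k(x))\ge\min\{a_k,f(x)\}.
\tag{1}
$$

Let $x\notin N$, $y\in S$ and $\lambda\ge0$. Whenever $a_k\le f(y)$ and $b_k\ge c(x,y)$, we have $x\in p(E_k)$, and therefore $g_\lambda(x,T_k(x))\ge a_k-\lambda b_k$. The right side can be made arbitrarily close to $g_\lambda(x,y)$. Thus
$$
\phi_\lambda(x)=\sup_{k\ge0}\,g_\lambda(x,T_k(x))\qquad\text{for all }x\notin N,\ \lambda\ge0.
\tag{2}
$$

In particular, $\phi_\lambda$ agrees with a Borel function off a $\mu$-null set. We have not used the integrability of $f$, so the same holds with any Borel probability measure in place of $\mu$. Hence $\phi_\lambda$ is universally measurable, and $(\lambda,\phi_\lambda)\in\Lambda$.

### Step 2. The multiplier

In Steps 2 and 3, assume $I<\infty$. Define
$$
\lambda^*=\inf\left\{\frac{I-I(\sigma)}{\delta-C(\sigma)}:\ \sigma\in\mathcal P,\ C(\sigma)<\delta\right\}.
$$
The quotients are finite and nonnegative, and the diagonal plan is an allowed $\sigma$. So $0\le\lambda^*<\infty$. We claim that
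$$
I(\pi)-\lambda^*C(\pi)\le I-\lambda^*\delta\qquad\text{for all }\pi\in\mathcal P.
\tag{3}
$$

If $C(\pi)<\delta$, this follows from the definition of $\lambda^*$. If $C(\pi)=\delta$, it follows from the definition of $I$.

If $C(\pi)>\delta$, take any $\sigma\in\mathcal P$ with $C(\sigma)<\delta$. Mix $\pi$ and $\sigma$ with weights proportional to $\delta-C(\sigma)$ and $C(\pi)-\delta$, respectively. The mixture has cost $\delta$, so its value is at most $I$. Rearranged, this says
$$
\frac{I(\pi)-I}{C(\pi)-\delta}\le\frac{I-I(\sigma)}{\delta-C(\sigma)}.
$$
Taking the infimum over $\sigma$ gives (3).

### Step 3. Take the best of finitely many maps

Let $M_n(x)$ be the first of $T_0(x),\dots,T_n(x)$ at which $g_{\lambda^*}(x,\cdot)$ is largest. The map $M_n$ is Borel. Let $\pi_n$ be the image of $\mu$ under $x\mapsto(x,M_n(x))$. By (1), $\pi_n\in\mathcal P$, so (3) gives
$$
\int\max_{0\le k\le n}g_{\lambda^*}(x,T_k(x))\,d\mu(x)
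=I(\pi_n)-\lambda^*C(\pi_n)\le I-\lambda^*\delta.
$$
For $n=0$ the integrand is the integrable function $f$. By (2), the integrands increase almost everywhere to $\phi_{\lambda^*}$. Monotone convergence yields
$$
J(\lambda^*,\phi_{\lambda^*})\le I.
\tag{4}
$$

### Step 4. Weak duality and its equality case

Let $\pi\in\mathcal P$ with $C(\pi)\le\delta$, and let $(\lambda,\phi)\in\Lambda$. Integrating $f(y)\le\phi(x)+\lambda c(x,y)$ against $\pi$ gives
$$
I(\pi)\ \le\ \int\phi\,d\mu+\lambda C(\pi)\ \le\ J(\lambda,\phi).
\tag{5}
$$
Hence $I\le J$. If $I<\infty$, this and (4) prove (a) and (b). If $I=\infty$, then $J=\infty$ and every $(\lambda,\phi_\lambda)$ is optimal, so (a) and (b) hold again.

For (c), take $\phi=\phi_\lambda$. If (CS) holds, then $f(y)\ge\phi_\lambda(x)\ge f(x)$ holds $\pi$-a.s., so $\pi\in\mathcal P$. The two conditions in (CS) then turn the two inequalities in (5) into equalities.

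Conversely, suppose $I(\pi)=J(\lambda,\phi_\lambda)<\infty$. Then $I(\pi)$ is real, so $\pi\in\mathcal P$, and (5) consists of equalities between real numbers. The first says that the nonnegative function $\phi_\lambda(x)-g_\lambda(x,y)$ has $\pi$-integral zero. The second says that $\lambda C(\pi)=\lambda\delta$. Together these are (CS). ∎

## 4. Complements

Nothing in this section is used in the proof above.

### 4.1. Infinite values

*The convention on $\infty-\infty$ is immaterial.* Let $\pi$ be a plan with $C(\pi)\le\delta$ and $\int f^-(y)\,d\pi=\infty$. If $\int f^+(y)\,d\pi<\infty$, then $I(\pi)=-\infty$. Otherwise, the inequality $f^+(y)\le\phi^+(x)+\lambda c(x,y)$ forces $J=\infty$, and so $I=\infty$ already. In neither case could admitting $\pi$ change the supremum.

*The converse in (c) needs finiteness.* Let $S=\mathbb R$, $c(x,y)=|x-y|$, $f(y)=y^2$ and $\delta=1$, and let $\mu$ be the point mass at $0$. Let $\pi$ give mass $3\cdot4^{-n}$ to the point $(0,2^n/3)$ for each $n\ge1$. Then $C(\pi)=1$, $I(\pi)=\infty$, and $\phi_\lambda\equiv\infty$ for every $\lambda$. So $\pi$ and $(\lambda,\phi_\lambda)$ are optimal and have equal values. But $g_\lambda$ is finite everywhere, so (CS) fails.

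### 4.2. Borel costs and objectives

On Polish spaces, [3] obtains duality without semicontinuity. The present argument does so too: *the theorem holds with "Borel" in place of "semicontinuous" in (A1) and (A2).* Beyond Borel measurability, semicontinuity was used only to make the sets $E_k$ closed. It therefore suffices to prove the Lemma for Borel $F$.

Recall why every Borel $F\subseteq S\times S$ has the form $q(Z)$, with $Z$ Polish (possibly empty) and $q$ continuous. The class of such images contains the closed sets. It is stable under countable unions, by taking disjoint sums. It is stable under countable intersections, by taking the closed set
$$
\Big\{(z_n)\in\prod_nZ_n:\ q_n(z_n)=q_1(z_1)\text{ for all }n\Big\}.
$$
It therefore contains the open sets, and hence all Borel sets.

Now carry out the subdivision of the Lemma in $Z$, with a complete metric, to obtain closed sets $Z_s$. Put $F_s=q(Z_s)$, and define $H_s$, $N$, $D$ and $s_n$ as before. For $x\in D$, the sets $Z_{s_n}$ shrink to a point $z$. By continuity, the sets $F_{s_n}$ contain $q(z)$ and have diameters tending to $0$. The rest of the proof is unchanged.

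### 4.3. Why an argument like the Lemma is needed

Part (a) of the theorem, under (A1) and (A2), already implies Lusin's theorem that analytic sets are universally measurable.

Indeed, let $X$ and $Y$ be Polish, let $F\subseteq X\times Y$ be closed, and let $A=p(F)$. Every analytic subset of $X$ has this form. Let $\mu$ be a Borel probability measure on $X$, and let $\alpha$ be the outer measure of $A$. We may assume $\alpha>0$.

Take $S=X\sqcup Y$, $f=\mathbf 1_Y$ and $\delta=\alpha$. Let $c$ equal $0$ on the diagonal, $1$ on $F$, and $2$ elsewhere. Then (A1) and (A2) hold.

Every $(\lambda,\phi)\in\Lambda$ satisfies $\phi\ge0$ on $S$ and $\phi\ge1-\lambda$ on $A$. Hence
$$
J(\lambda,\phi)\ge\lambda\alpha+(1-\lambda)^+\alpha\ge\alpha,
$$
and (a) gives $I\ge\alpha$.

On the other hand, $2f(y)\le c(x,y)+\mathbf 1_F(x,y)$ for $x\in X$. So every plan of cost at most $\alpha$ satisfies $2I(\pi)\le\alpha+\pi(F)$. Given $\varepsilon>0$, there is therefore a plan with $\pi(F)>\alpha-\varepsilon$. By inner regularity, some compact $K\subseteq F$ has $\pi(K)>\alpha-\varepsilon$. Then $p(K)$ is a compact subset of $A$ with $\mu(p(K))>\alpha-\varepsilon$. The inner and outer measures of $A$ thus agree, and $A$ is $\mu$-measurable.

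So any proof of the theorem at full strength must prove or quote something that yields Lusin's theorem. The proofs in [1] and [3] quote such a result. Here that work is done by the Lemma.
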